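\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\Ikron}{I_{\mathrm{Kron}}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\arw}{\operatorname{arwread}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\e}{\mathsf}

\title[A short proof of the Blasiak--Liu formula]
{A short proof of the Blasiak--Liu formula for noncommutative super Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blasiak and Liu \cite{BL} showed that, modulo an ideal $\Ikron$, a noncommutative super
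Schur function is the sum of the diagonal reading words of colored tableaux. From this they
derived a rule for the Kronecker coefficients indexed by a hook and two arbitrary shapes.
We give a short, self-contained proof of their formula. It rests on one commutator identity,
which lets us expand the Jacobi--Trudi determinant a whole diagonal at a time.
The proof applies equally to skew shapes.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{Kronecker coefficients} $g_{\lambda\mu\nu}$ record how the tensor product of two
irreducible representations of the symmetric group $\mathcal{S}_n$ decomposes into
irreducibles. Lascoux \cite{Lascoux} found a combinatorial rule for them when two of the three
shapes are hooks. Blasiak \cite{BHook} found one that needs only a single hook, and Liu
\cite{Liu} simplified it. (For arbitrary shapes, Guo, Kang, and Xiong \cite{GKX} have recently
given a description by a recursive covering procedure. Their colored tableaux are different
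from the ones below.)

Blasiak and Liu \cite{BL} then placed the one-hook rule within the Fomin--Greene theory of
noncommutative Schur functions \cite{FG}. Their main theorem writes a noncommutative super
Schur function as a positive sum of monomials in an algebra $\U/\Ikron$, and the rule is
obtained by pairing this identity with a sum of colored Yamanouchi words. Their proof, which
is the only one we know of, follows a method of Blasiak \cite{BLLT} and removes one box at a
time from a flagged determinant. It requires a theory of reading words for partial tableaux,
a delicate induction, and a separate argument that the elementary functions commute.

We keep the flags and the idea of working through the diagonals in order, but we
\begin{itemize}
\item use one commutator identity both to show that the elementary functions commute and to
move letters past them,
\item remove a whole diagonal in one step, with its letters already in the required order, so
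that different reading words never have to be compared, and
\item obtain the formula for skew shapes by the same argument.
\end{itemize}
The proof uses no results from the literature.

\section{Main results}\label{s main}

Here we fix notation and state the formula (Theorem~\ref{t main}) and the commutator identity
behind it (Proposition~\ref{p commute}). Both are proved in later sections.

\subsection{The algebra $\U/\Ikron$}

The alphabet of \cite{BL} is $1<\bar 1<2<\bar 2<\cdots<N<\bar N$. We identify it with
$\A=\{1,2,\dots,2N\}$ by $a\mapsto 2a-1$ and $\bar a\mapsto 2a$. Thus \emph{unbarred letters
are odd and barred letters are even}. For $x\in\A$, let $x^\flat$ be the largest even integer
that is at most $x$.

Let $\U=\ZZ\langle u_1,\dots,u_{2N}\rangle$ be the free associative algebra, whose monomials we
regard as words in $\A$, and write $[f,g]=fg-gf$. The two-sided ideal $\Ikron$ is defined by
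the following relations, in which $x<z$ are letters:
\begin{align}
&u_x[u_x,u_z]=0 \ \text{ if $x$ is even,}
 \qquad [u_x,u_z]u_x=0 \ \text{ if $x$ is odd,} \label{e small}\\
&u_z[u_x,u_z]=0 \ \text{ if $z$ is odd,}
 \qquad\ [u_x,u_z]u_z=0 \ \text{ if $z$ is even,} \label{e large}\\
&[u_x,u_z]u_{x+1}=u_{x+1}[u_x,u_z] \ \text{ if $z=x+2$,} \label{e rotate}\\
&[u_x,u_z]=0 \ \text{ if $z\ge x+3$.} \label{e far}
\end{align}
These are the relations of \cite[\S2.2]{BL}: lines \eqref{e small} and \eqref{e large} are the
four colored Knuth relations with a repeated letter, written as commutators, and
\eqref{e far} is \emph{far commutation}.

\subsection{Main theorem}

For $0\le n\le 2N$ and $k\ge1$, the \emph{noncommutative super elementary symmetric function}
in the first $n$ letters is
\[
e_k(n)=\sum_{\substack{n\ge z_1\ge\cdots\ge z_k\ge 1\\ \text{no odd letter repeated}}}
u_{z_1}\cdots u_{z_k}.
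\]
Also put $e_0(n)=1$, and $e_k(n)=0$ for $k<0$.

\begin{definition}
Let $\mu\subseteq\nu$ be partitions with conjugates $\mu'$ and $\nu'$, and let $\ell=\nu_1$.
For $1\le i\le \ell$, put $a_i=i-\nu'_i$ and $b_i=i-\mu'_i$. The \emph{noncommutative super
Schur function} of shape $\nu/\mu$ is
\[
\J_{\nu/\mu}(\mathbf u)=\sum_{\pi\in\mathcal{S}_\ell}\sgn(\pi)\,
e_{b_{\pi(1)}-a_1}(2N)\,e_{b_{\pi(2)}-a_2}(2N)\cdots e_{b_{\pi(\ell)}-a_\ell}(2N).
\]
\end{definition}

When $\mu=\varnothing$, the $i$-th subscript is $\nu'_i+\pi(i)-i$, so this is the function
$\J_\nu(\mathbf u)$ of \cite{BL}.

We draw shapes in English notation. A \emph{colored tableau} is a filling of a skew shape by
letters of $\A$, weakly increasing along rows and down columns, with no even letter repeated in
a row and no odd letter repeated in a column. Equivalently, for each entry $r$,
\begin{equation}\label{e tableau}
\text{an entry just above $r$ is $\le r^\flat$,\quad and an entry just right of $r$ is $>r^\flat$.}
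\end{equation}
We write $\CT_{\nu/\mu}$ for the set of colored tableaux of shape $\nu/\mu$. \emph{Diagonal $d$}
consists of the boxes whose column index minus row index is $d$. Entries increase strictly
along a diagonal from northwest to southeast: if $x,z$ are consecutive entries, then the box
below $x$ and left of $z$ has an entry $r$, and $x\le r^\flat<z$.

\begin{definition}
For $x_1<\cdots<x_k$, let $\e{w}(x_1,\dots,x_k)$ be the product of the $u_{x_i}$ with $x_i$ odd,
in decreasing order, followed by the $u_{x_i}$ with $x_i$ even, in increasing order. For a
colored tableau $T$, apply $\e{w}$ to the entries of each diagonal $d$, and multiply the results
in order of increasing $d$. The resulting word is $\arw(T)$.
\end{definition}

Because diagonals increase, this agrees with \cite[Definition~2.2]{BL}. For example,
\[
T=\begin{array}{|c|c|c|}\hline 1&1&2\\ \hline 2&3&4\\ \hline 3&4&5\\ \hline\end{array}\,,
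\qquad
\arw(T)=u_3\cdot u_2u_4\cdot u_5u_3u_1\cdot u_1u_4\cdot u_2.
\]

The case $\mu=\varnothing$ of the next result is the main theorem of Blasiak and Liu
\cite[Theorem~2.3]{BL}.

\begin{theorem}\label{t main}
For all partitions $\mu\subseteq\nu$,
\[
\J_{\nu/\mu}(\mathbf u)=\sum_{T\in\CT_{\nu/\mu}}\arw(T)\qquad\text{in }\U/\Ikron.
\]
\end{theorem}

\subsection{A commutator identity}

Apart from the defining relations, the proof of Theorem~\ref{t main} needs only the following
two facts. The second is known \cite[Proposition~8.1]{BL}, and we will deduce it from the first
in a few lines.

\begin{proposition}\label{p commute}
The following hold in $\U/\Ikron$ for $0\le n\le 2N$ and all integers $j,k$:
\begin{enumerate}
\item[(i)] $[e_k(n),u_z]=[e_1(n),u_z]\,e_{k-1}(n)$ for every letter $z>n$;
\item[(ii)] $e_j(n)\,e_k(n)=e_k(n)\,e_j(n)$.
\end{enumerate}
\end{proposition}

\subsection{Organization}

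In Section~\ref{s proof} we deduce Theorem~\ref{t main} from Proposition~\ref{p commute}.
Section~\ref{s comparison} explains what the argument takes from earlier work and what it
avoids. Proposition~\ref{p commute} is proved in Section~\ref{s commute}, directly from the
relations.

\section{Proof of Theorem \ref{t main}}\label{s proof}

We write the determinant as a product in an exterior algebra, with one factor for each column.
Lemma~\ref{l diagonal} extracts one diagonal from such a product, and the theorem follows by
applying it to each diagonal in turn.

\subsection{The determinant as a product}

Both sequences $(a_i)$ and $(b_i)$ are strictly increasing, $a_i\le b_i$, and column $i$ of
$\nu/\mu$ meets diagonal $d$ exactly when $a_i\le d<b_i$.

We work in the tensor product of $\U/\Ikron$ with the exterior algebra over $\ZZ$ on $\ell$
generators $\theta_{b_1},\dots,\theta_{b_\ell}$. So the $\theta$'s anticommute, square to zero,
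and commute with the $u$'s. Put $\theta_d=0$ for every integer $d\notin\{b_1,\dots,b_\ell\}$, and
define
\[
A^d_n=\sum_{k\ge0}e_k(n)\,\theta_{d+k}\qquad(d\in\ZZ,\ 0\le n\le 2N).
\]
This element involves only the $u_x$ with $x\le n$ and the $\theta_j$ with $j\ge d$. Multiplying
out gives
\begin{equation}\label{e det}
A^{a_1}_{2N}A^{a_2}_{2N}\cdots A^{a_\ell}_{2N}
=\J_{\nu/\mu}(\mathbf u)\,\theta_{b_1}\cdots\theta_{b_\ell}.
\end{equation}
The two parts of Proposition~\ref{p commute} give
\begin{align}
[A^d_n,u_z]&=[e_1(n),u_z]\,A^{d+1}_n\qquad\text{for }z>n, \label{e shift}\\
(A^d_n)^2&=0. \label{e square}
\end{align}

\subsection{Removing a diagonal}

Fix $d$ and abbreviate $A_n=A^d_n$. Put $B_x=A^{d+1}_{x^\flat}$ for $x\in\A$. We also introduce
an even dummy letter $0$, with $u_0=1$ and $B_0=\theta_d$; it will mark a column that has ended.
Sorting the words of $e_k(n)$ by their first letter gives
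\begin{equation}\label{e first}
A_n=\sum_{x=0}^n u_xB_x.
\end{equation}

\begin{lemma}\label{l diagonal}
For even integers $0\le n_1\le\cdots\le n_k\le 2N$,
\[
A_{n_1}\cdots A_{n_k}=\sum \e{w}(x_1,\dots,x_k)\,B_{x_1}\cdots B_{x_k},
\]
where the sum is over all integers $x_1,\dots,x_k$ with
$0\le x_1\le n_1<x_2\le n_2<\cdots<x_k\le n_k$.
\end{lemma}

\begin{proof}
If $n_i=n_{i+1}$ for some $i$, then the left side is zero by \eqref{e square} and the sum is
empty. So assume $n_1<\cdots<n_k$. We prove by induction on $k$ that
\begin{equation}\label{e induct}
A_{n_1}\cdots A_{n_k}\,\e{v}=\sum \e{w}(x_1,\dots,x_k)\,\e{v}\,B_{x_1}\cdots B_{x_k}
\end{equation}
for every strictly increasing, possibly empty, word $\e{v}$ in even letters larger than all
the $n_i$. For $k=0$ both sides equal $\e{v}$.

Let $k\ge1$ and $P=A_{n_1}\cdots A_{n_{k-1}}$. If $k\ge2$, then
$PA_{n_k}=P(A_{n_k}-A_{n_{k-1}})$ by \eqref{e square}. Hence, with the convention $n_0=-1$,
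equation \eqref{e first} gives
\[
PA_{n_k}\e{v}=\sum_{n_{k-1}<x\le n_k}Pu_xB_x\e{v}.
\]
We claim that in each term an odd $x$ moves to the front, while an even $x$ joins $\e{v}$:
\begin{equation}\label{e move}
Pu_xB_x\e{v}=
\begin{cases}
u_x\,(P\e{v})\,B_x&\text{if $x$ is odd},\\
(Pu_x\e{v})\,B_x&\text{if $x$ is even}.
\end{cases}
\end{equation}
Given this, apply the induction hypothesis to the product in parentheses, with the word $\e{v}$
or $u_x\e{v}$ respectively. The result is \eqref{e induct}, because $\e{w}(x_1,\dots,x_{k-1},x)$
is $u_x\,\e{w}(x_1,\dots,x_{k-1})$ for $x$ odd and $\e{w}(x_1,\dots,x_{k-1})\,u_x$ for $x$ even.
It remains to check \eqref{e move}.

\smallskip
\textbf{Case $x$ odd.} Here $B_x=A^{d+1}_{x-1}$, and the letters of $\e{v}$ are at least
$n_k+2\ge x+3$. So $B_x$ commutes with $\e{v}$ by \eqref{e far}. Again by \eqref{e far}, $u_x$
commutes with every factor $A_{n_i}$ of $P$ with $n_i\le x-3$. As the $n_i$ are even and
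distinct, the only other possible factor is a last factor $A_{x-1}$. In front of $B_x$, the
letter $u_x$ passes this factor as well, since \eqref{e shift} and \eqref{e square} give
\begin{equation}\label{e odd}
[A_{x-1},u_x]\,B_x=[e_1(x-1),u_x]\,(A^{d+1}_{x-1})^2=0.
\end{equation}
Thus $Pu_xB_x\e{v}=u_xPB_x\e{v}=u_xP\e{v}B_x$.

\smallskip
\textbf{Case $x$ even.} We show that $u_xB_x\e{v}=u_x\e{v}B_x$. This is clear for $x=0$.
Otherwise $B_x=A^{d+1}_x$, which by \eqref{e far} commutes with every letter of $\e{v}$ except
possibly a first letter $u_{x+2}$. For that letter, \eqref{e shift}, \eqref{e far}, and
\eqref{e small} give, in turn,
\begin{equation}\label{e even}
u_x[B_x,u_{x+2}]=u_x[e_1(x),u_{x+2}]\,A^{d+2}_x=u_x[u_x,u_{x+2}]\,A^{d+2}_x=0.
\end{equation}
This proves \eqref{e move} and the lemma.
\end{proof}

The inequalities in Lemma~\ref{l diagonal} are the conditions \eqref{e tableau} between two
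adjacent diagonals. The next example shows how this yields the theorem.

\begin{example}
Let $\nu=(2,2)$ and $\mu=\varnothing$, so that $(a_1,a_2)=(-1,0)$ and $(b_1,b_2)=(1,2)$. Apply
the lemma for $d=-1,0,1,2$, each time to the factors with superscript $d$:
\begin{align*}
A^{-1}_{2N}A^0_{2N}
&=\sum_r u_r\,A^0_{r^\flat}A^0_{2N}
=\sum_{r,x,z}u_r\,\e{w}(x,z)\,A^1_{x^\flat}A^1_{z^\flat}\\
&=\sum_{r,x,z,y}u_r\,\e{w}(x,z)\,u_y\,\theta_1A^2_{y^\flat}
=\sum_{r,x,z,y}u_r\,\e{w}(x,z)\,u_y\,\theta_1\theta_2.
\end{align*}
The sums are over letters with $x\le r^\flat<z$ and $x^\flat<y\le z^\flat$, which says that
$\begin{smallmatrix}x&y\\ r&z\end{smallmatrix}$ is a colored tableau.
\end{example}

\subsection{Assembling the diagonals}

\begin{proof}[Proof of Theorem \ref{t main}]
For $d\in\ZZ$, let $\CT_{<d}$ be the set of colored tableaux on the part of $\nu/\mu$ lying in
diagonals less than $d$. For $T\in\CT_{<d}$, let $r_i$ be the entry in column $i$ and diagonal
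$d-1$; it exists exactly when $a_i<d\le b_i$. Define
\[
S_d=\sum_{T\in\CT_{<d}}\arw(T)\,C_1\cdots C_\ell,
\qquad
C_i=C_i(T,d)=
\begin{cases}
\theta_{b_i}&\text{if } b_i<d,\\
A^d_{r_i^\flat}&\text{if } a_i<d\le b_i,\\
A^{a_i}_{2N}&\text{if } d\le a_i.
\end{cases}
\]
For $d$ small enough, $S_d=\J_{\nu/\mu}(\mathbf u)\,\theta_{b_1}\cdots\theta_{b_\ell}$ by
\eqref{e det}. For $d$ large enough,
$S_d=\sum_{T\in\CT_{\nu/\mu}}\arw(T)\,\theta_{b_1}\cdots\theta_{b_\ell}$. So it suffices to prove
$S_d=S_{d+1}$. We show that the term of $S_d$ indexed by $T$ is the sum of the terms of $S_{d+1}$
indexed by the tableaux extending $T$.

The indices $i$ with $a_i\le d\le b_i$ form an interval. The factors $C_i$ before this interval
are $\theta_{b_i}$ with $b_i<d$, and those after it are $A^{a_i}_{2N}$ with $a_i>d$. Neither kind
changes when $d$ is replaced by $d+1$. If the interval is empty, then $\nu/\mu$ misses diagonal
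$d$ and we are done.

Otherwise let the interval be $\{p,\dots,q\}$. On it we have $C_i=A^d_{n_i}$ with
$n_i=r_i^\flat$, except that $n_q=2N$ if $a_q=d$. The $n_i$ are even, and they weakly increase
because the $r_i$ lie along a diagonal of $T$. Apply Lemma~\ref{l diagonal} to $C_p\cdots C_q$.
Since the $u$'s commute with the $\theta$'s, the term indexed by $T$ becomes
\begin{equation}\label{e step}
\sum \arw(T)\,\e{w}(x_p,\dots,x_q)\;C_1\cdots C_{p-1}\,B_{x_p}\cdots B_{x_q}\,C_{q+1}\cdots C_\ell,
\end{equation}
summed over $0\le x_p\le n_p<x_{p+1}\le n_{p+1}<\cdots<x_q\le n_q$.

If $d<b_p$, then $B_0=\theta_d=0$, so the terms with $x_p=0$ vanish. If $d=b_p$, then the terms
with $x_p\ne0$ vanish, since each has $\ell$ factors that are linear in the $\ell-1$ generators
other than $\theta_d$. Discard these terms. In the remaining ones, $x_i\ne0$ exactly when
$d<b_i$, that is, when column $i$ meets diagonal $d$. Write each such $x_i$ in the box of
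column $i$ on diagonal $d$, and call the enlarged filling $T'$.

Below $x_i$ lies $r_i$, unless $a_i=d$, in which case there is no box there and $n_i=2N$. To the
left of $x_i$ lies $r_{i-1}$ if $i>p$, and there is no box there if $i=p$. Hence the inequalities
$x_i\le n_i$ and $n_{i-1}<x_i$ are precisely the conditions \eqref{e tableau} on the new entries.
So $T'$ runs once through the extensions of $T$ in $\CT_{<d+1}$. Finally,
$\arw(T)\,\e{w}(x_p,\dots,x_q)=\arw(T')$, and $B_{x_i}=C_i(T',d+1)$ for $p\le i\le q$. Thus
\eqref{e step} is the required part of $S_{d+1}$.
\end{proof}

\section{Comparison with the proof in \cite{BL}}\label{s comparison}

\subsection{Ideas from earlier work}

The plan of expanding a flagged noncommutative determinant from the southwest, and of discarding
determinants with two equal rows, comes from \cite{BLLT} and \cite[\S6]{BL}. In commuting
variables, induction on flags was used by Wachs \cite{Wachs}. Our identities \eqref{e odd} and
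\eqref{e even} play the roles of \cite[Lemma~6.4]{BL} and of a special case of
\cite[Lemma~6.1]{BL}. Anticommuting variables are a standard tool, both for noncommutative
determinants (see, e.g., \cite{CS}) and for nonintersecting paths (see, e.g., \cite{CarTan}).
The generating series in Section~\ref{s commute} are those of \cite[\S8]{BL}. Blasiak and Fomin
\cite{BF} give much more general criteria for such series to commute.

\subsection{What is no longer needed}

The induction in \cite{BL} stops after every box. It must therefore describe a determinant with
a word inserted between two of its rows, together with a partial tableau whose last diagonal is
incomplete. This leads to a statement with six hypotheses \cite[Theorem~6.6]{BL}. The letters
also leave the determinant in an order that depends on the case at hand. To recover $\arw(T)$,
Blasiak and Liu introduce restricted colored tableaux and their arrows, and prove that all arrow
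respecting reading words agree modulo $\Ikron$ \cite[\S5]{BL}. Lemma~\ref{l diagonal} produces
each diagonal in its final order, so we neither use nor prove these auxiliary results.

The other saving comes from Proposition~\ref{p commute}(i). The commutativity of the elementary
functions and the two lemmas just cited each have their own computation in \cite{BL}. Here
\eqref{e odd} and \eqref{e even} take one line each, and commutativity takes one conjugation.

Lemma~\ref{l diagonal} does rely on far commutation. The argument therefore does not settle
\cite[Conjecture~7.1]{BL}, in which \eqref{e far} is weakened to Knuth relations.

\section{Commutators of super elementary symmetric functions}\label{s commute}

We finish by proving Proposition~\ref{p commute}. Let $s,t$ be central variables, and work in
$(\U/\Ikron)[[s,t]]$. By the definition of $e_k(n)$,
\[
E_n(t):=\sum_k e_k(n)\,t^k=f_n(t)\cdots f_2(t)f_1(t),
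\qquad
f_x(t)=\begin{cases}1+tu_x&\text{if $x$ is odd},\\ (1-tu_x)^{-1}&\text{if $x$ is even}.\end{cases}
\]

\begin{proof}[Proof of Proposition \ref{p commute}]
(i) Let $1\le x\le n<z$, and write $f_x=f_x(t)$. The commutator $[f_x,u_z]$ equals $t[u_x,u_z]$
if $x$ is odd and $tf_x[u_x,u_z]f_x$ if $x$ is even. By \eqref{e small}, it equals
$t[u_x,u_z]f_x$ in both cases. By \eqref{e rotate} and \eqref{e far}, $[u_x,u_z]$ commutes with
$u_y$ whenever $x<y<z$. The Leibniz rule now gives
\[
[E_n(t),u_z]=\sum_{x=1}^n f_n\cdots f_{x+1}\,[f_x,u_z]\,f_{x-1}\cdots f_1
=\sum_{x=1}^n t\,[u_x,u_z]\,E_n(t)=t\,[e_1(n),u_z]\,E_n(t).
\]
Taking the coefficient of $t^k$ proves (i).

(ii) We show by induction on $n$ that $E_n(s)E_n(t)$ is symmetric in $s$ and $t$. This is clear
for $n=0$. For $n\ge1$, put $u=u_n$ and $c=[e_1(n-1),u]$. By (i), we have
$E_{n-1}(s)\,u\,E_{n-1}(s)^{-1}=u+sc$. Moving $E_{n-1}(s)$ to the right past $f_n(t)$ therefore
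replaces $u$ by $u+sc$ in $f_n(t)$. Hence $E_n(s)E_n(t)=g\,E_{n-1}(s)E_{n-1}(t)$, where
\begin{alignat*}{2}
g&=(1+su)(1+tu+stc)=(1+su)(1+tu)+stc &\qquad&\text{if $n$ is odd,}\\
g^{-1}&=(1-tu-stc)(1-su)=(1-tu)(1-su)-stc &&\text{if $n$ is even.}
\end{alignat*}
Here we used \eqref{e large}, which gives $uc=0$ for $n$ odd and $cu=0$ for $n$ even. In both
cases $g$ is symmetric in $s$ and $t$, which completes the induction.
\end{proof}

\end{document}
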